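# Optimal boundary regularity for the porous medium equation by two barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Ros-Oton and Xiong proved that, after a waiting time, solutions of the Dirichlet problem for $u_t=\Delta u^m$, $m>1$, satisfy $\partial_t^ku^m\in C^{2+1/m}(\overline\Omega)$ for all $k$. We give a short proof. The degeneracy at the boundary is handled by two applications of the weak maximum principle, with explicit barriers. No regularity theory for degenerate equations is used.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain, $d=\operatorname{dist}(\cdot,\partial\Omega)$, and $m>1$. Let $u$ be the nonnegative weak solution of
$$u_t=\Delta u^m\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0,$$
where $0\le u_0\in L^1(\Omega)$ and $u_0\not\equiv0$. We write
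$$v=u^m,\qquad p=\frac1m,\qquad b=\frac1{1-p},\qquad\text{so that}\qquad \partial_tv^p=\Delta v .$$
By Aronson and Peletier [AP], there is a least time $T^*\ge0$ such that $v(\cdot,t)\asymp d$ for each $t>T^*$. The implied constants may depend on $t$.

**Theorem 1** ([JRX, Theorem 1.1]). *For every integer $k\ge0$ and every compact interval $J\subset(T^*,\infty)$,*
$$\sup_{t\in J}\|\partial_t^ku^m(\cdot,t)\|_{C^{2+1/m}(\overline\Omega)}<\infty .$$
*In particular, $u^m(x,\cdot)\in C^\infty((T^*,\infty))$ uniformly in $x\in\overline\Omega$. The exponent $2+1/m$ cannot be increased in general.*

### Previous work

The proof in [JRX] has four parts:

1. A weighted De Giorgi iteration, adapted from Jin and Xiong [JX2], gives an a priori Hölder estimate for $v/d$.
2. The degenerate Schauder theory of Kim and Lee [KL] is applied repeatedly to fractional difference quotients in time.
3. The short-time existence theorem of [KL] and a continuation argument give regular solutions for compatible data.
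4. An approximation argument treats general data.

There is also a non-variational approach. Lee and Yun [LY] proved boundary $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates for equations $u_t=x_n^\gamma F(D^2u,x,t)$, starting from the Harnack inequality and a Hopf lemma. Yun [Y] deduced global $C^{2,\alpha}$ estimates, for some $\alpha>0$, for fully nonlinear equations of porous medium type.

Recently, Jin, Tu, Xiong and Zheng [JTXZ] proved the analogue of Theorem 1 for $-1<p<0$, using a boundary $C^{1,\alpha}$ estimate and a new degenerate Schauder theory. For the fractional equation, Huo, Jin and Xiong [HJX] proved Hölder continuity of the boundary quotient by blow-up and a Liouville theorem.

The routes to higher regularity in these works first establish Hölder continuity of $v/d$, and then use Schauder-type estimates for a degenerate operator.

### What is new

Our proof needs neither step. It works directly on the given solution, with no boundary Harnack or oscillation iteration, no blow-up, no short-time existence theorem and no approximation.

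Set
$$a=pv^{p-1},\qquad L=a\,\partial_t-\Delta .$$
Then $Lv=0$ and $Lv_t=-a_tv_t$. Interior estimates give $v_t=O(d^{-p})$, so the potential $a_t$ is $O(d^{-2})$, which is exactly critical. The proof rests on two observations.

* **The $O$ can be improved to $o$** (Section 3). By the Bénilan–Crandall inequality, a slowed-down copy of $v$ is a subsolution for $L$, up to a bounded error. Comparing it with $v$ by means of one barrier gives $v_t=o(d^{-p})$.
* **This is enough** (Section 4). A barrier comparable to $d^\sigma$, with $\sigma<1$, now absorbs the potential and gives $\partial_t^kv=O(d^\sigma)$ for all $k$.

The theorem then follows from Poisson's equation on each time slice.

Difference quotients in time and elliptic estimates on time slices are also used in [JRX]. The rescaled interior estimate (4) below is standard; compare [DKV]. Our first barrier is in the spirit of Petrovsky's barriers at the tip of a backward paraboloid [P].

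Sections 2–5 contain the whole proof of Theorem 1. Section 6 derives the other two results stated in the introduction of [JRX].

## 2. Classical facts and a reduction

We use the following facts.

**(F1) Bénilan–Crandall monotonicity** [BC], [V]. The function $t\mapsto t^bv(x,t)$ is nondecreasing. This follows by comparing $u$ with the solution $\lambda u(x,\lambda^{m-1}t)$ for $\lambda\ge1$.

**(F2) Interior regularity for uniformly parabolic equations** [LSU, Chapters III–V]. A weak solution of $\partial_tV^p=\Delta V$ in $B_{1/2}\times(-\delta,\delta)$ with $\Lambda^{-1}\le V\le\Lambda$ is smooth, and $|\partial_t^kV(0,0)|\le C(n,p,\Lambda,\delta,k)$.

**(F3) Poisson's equation** [GT, Chapters 6 and 9]. If $f\in C(\overline\Omega)\cap C^2(\Omega)$ vanishes on $\partial\Omega$, then
$$\|f\|_{C^{1+p}(\overline\Omega)}\le C\|\Delta f\|_{L^\infty(\Omega)},\qquad \|f\|_{C^{2+p}(\overline\Omega)}\le C\|\Delta f\|_{C^{p}(\overline\Omega)},$$
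whenever the respective right-hand side is finite.

**(F4) The Landau–Kolmogorov inequality.** On a compact interval $J$, for $\ell\ge2$,
$$\|g'\|_{L^\infty(J)}\le C(J,\ell)\,\|g\|_{L^\infty(J)}^{1-1/\ell}\,\|g\|_{C^\ell(J)}^{1/\ell}.$$

Let $\omega\in C^\infty(\overline\Omega)$ solve $-\Delta\omega=1$ in $\Omega$, with $\omega=0$ on $\partial\Omega$. By Hopf's lemma, $\omega\asymp d$ and
$$|\nabla\omega|^2+\omega\ge c_0\quad\text{in }\Omega,\qquad\text{for some }c_0\in(0,1]. \tag{1}$$
If $f=0$ on $\partial\Omega$, then
$$\|f/\omega\|_{C^{j+p}(\overline\Omega)}\le C\|f\|_{C^{j+1+p}(\overline\Omega)},\qquad j=0,1. \tag{2}$$
Indeed, in boundary coordinates with $x_n=\omega$ we have $f/x_n=\int_0^1\partial_nf(x',sx_n)\,ds$.

We shall prove the following estimate. It assumes no differentiability at the boundary.

**Proposition 2.** *Let $I$ be a bounded open interval and $\Lambda\ge1$. Suppose that $v\in C^\infty(\Omega\times I)$ satisfies*
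$$\partial_tv^p=\Delta v,\qquad \Lambda^{-1}\omega\le v\le\Lambda\omega,\qquad v_t\ge-\Lambda\omega. \tag{3}$$
*Then, for every $k\ge0$ and every compact interval $J\subset I$,*
$$\sup_{t\in J}\|\partial_t^kv(\cdot,t)\|_{C^{2+p}(\overline\Omega)}\le C(n,p,\Omega,\Lambda,I,J,k).$$

**Proof of Theorem 1 from Proposition 2.** Let $I=(t_0,t_1)$ with $T^*<t_0<t_1<\infty$. By (F1),
$$t_0^bv(\cdot,t_0)\le t^bv(\cdot,t)\le t_1^bv(\cdot,t_1)\qquad\text{for }t\in I,$$
so $v\asymp\omega$ uniformly on $\Omega\times I$. By (F2), $v$ is smooth there, and (F1) gives $v_t\ge-bv/t$. Hence (3) holds for some $\Lambda$, and the proposition applies.

For sharpness we use the same example as [JRX]. Let $\Theta\asymp d$ be the unique positive solution of
$$-\Delta\Theta=pb\,\Theta^p\ \text{ in }\Omega,\qquad\Theta=0\ \text{ on }\partial\Omega$$
(see [AP]). Then $v=(1+t)^{-b}\Theta$ is a solution with $|\Delta v|\asymp d^p$. Hence $v(\cdot,t)\notin C^{2+p+\varepsilon}(\overline\Omega)$ for any $\varepsilon>0$. ∎

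In Sections 3–5, $v$ is as in Proposition 2, and we write $v_k=\partial_t^kv$ and $a_k=\partial_t^ka$. Constants depend on $v$ only through $\Lambda$. Note that $0<a\le\Lambda\omega^{p-1}$, and that the weak maximum principle for $L$ requires only $a>0$.

With $R=d(x)$, the function $V(y,s)=R^{-1}v(x+Ry,\,t+R^{1+p}s)$ solves the same equation as $v$ and is comparable to $1$ for $|y|<1/2$. So (F2) gives
$$|v_k|\le C_k\,\omega^{1-k(1+p)}\qquad(k\ge0), \tag{4}$$
locally uniformly in $t\in I$. After shrinking $I$ slightly, we may assume that (4) holds on all of $\Omega\times I$.

## 3. The first barrier: $v_t=o(d^{-p})$

**Lemma 3.** *For every $K\ge1$ there is $\mu\in(0,1)$ with the following property. Let $T\in I$ and $r=(T-t)^{1/(1+p)}$. On the part of $\Omega\times I$ where $0<T-t\le1$ and $\omega\le Kr$, there is a smooth function $\Psi$ with*
$$L\Psi\ge1,\qquad r^\mu\omega\le\Psi\le\mu^{-1}r^\mu\omega .$$

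*Proof.* Put $A=(1+\Lambda K^p)/c_0$ and $\mu^{-1}=(A+KA^2)e^{AK}$. Define
$$\Psi=r^{1+\mu}F(\xi),\qquad \xi=\frac\omega r\in(0,K],\qquad F(\xi)=\frac\xi\mu+1-e^{A\xi}.$$
We have $F(0)=0$ and $1\le KA^2e^{A\xi}\le F'\le\mu^{-1}$ on $[0,K]$, which gives the bounds on $\Psi$. Since $Kr\ge\omega$, (1) gives
$$-\Delta\Psi=r^{\mu-1}\big(A^2e^{A\xi}|\nabla\omega|^2+rF'\big)\ge c_0\,r^{\mu-1}A^2e^{A\xi}.$$
Since $r_t=-r^{-p}/(1+p)$ and $\mu F\le\xi\le e^{A\xi}-1$,
$$-\Psi_t=\frac{r^{\mu-p}}{1+p}\big(\mu F+1-e^{A\xi}+A\xi e^{A\xi}\big)\le r^{\mu-p}A\xi e^{A\xi}.$$
Using $a\le\Lambda(r\xi)^{p-1}$, we obtain
$$L\Psi\ge r^{\mu-1}Ae^{A\xi}\,(c_0A-\Lambda K^p)\ge1.\qquad∎$$

**Lemma 4.** *For every $\eta>0$ and every compact interval $J\subset I$, there is $\rho>0$ such that $|v_t|\le\eta\,\omega^{-p}$ whenever $t\in J$ and $\omega\le\rho$.*

*Proof.* Let $\lambda=1/(2\Lambda^2)$. By (3),
$$a(x,s)\ge\lambda\,a(x,t)\qquad\text{for all }s,t\in I.$$
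Fix $0<\delta<\min\{1,\operatorname{dist}(J,\partial I)\}$ and $\varepsilon>0$. Given $T$ with $[T-\delta,T]\subset I$, define, for $T-\delta\le t<T$,
$$y(x,t)=v(x,\tilde t\,)-v(x,t),\qquad \tilde t=T-\lambda(T-t).$$
The equation $\Delta v=av_t$ and the bound $v_t\ge-\Lambda\omega$ give the key inequality
$$Ly=-\big(a(x,\tilde t\,)-\lambda a(x,t)\big)\,v_t(x,\tilde t\,)\le\Lambda\omega\,a(x,\tilde t\,)\le C. \tag{5}$$

Let $r=(T-t)^{1/(1+p)}$. By (4),
$$y\le C(T-t)\,\omega^{-p}=C(r/\omega)^{1+p}\omega .$$
So there is $K=K(\varepsilon)\ge1$ such that $y\le\varepsilon\omega$ wherever $\omega\ge Kr$.

In the remaining region $\{\omega<Kr\}$, take $\Psi$ from Lemma 3. On the three parts of the boundary of this region:

* $y=0$ where $\omega=0$;
* $y\le\varepsilon\omega$ where $\omega=Kr$;
* $y\le\Lambda\omega\le(\Lambda/\delta)\Psi$ where $t=T-\delta$.

Since $L\omega=1$ and $L\Psi\ge1$, (5) and the maximum principle give $y\le\varepsilon\omega+C\Psi$ in the region. Thus
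$$y\le(\varepsilon+C\mu^{-1}r^\mu)\,\omega\qquad\text{in }\Omega\times[T-\delta,T),$$
with $C$ and $\mu$ independent of $T$.

Given $t\in J$ and $0<h\le\delta/2$, choose $T=t+h/(1-\lambda)$. Then $\tilde t=t+h$ and $r^{1+p}\le2h$. Hence there is $h_0=h_0(\varepsilon)>0$ such that
$$v(x,t+h)-v(x,t)\le2\varepsilon\,\omega(x)\qquad\text{for }x\in\Omega,\ t\in J,\ 0<h\le h_0 .$$

If $\omega(x)$ is small enough, we may take $h=\sqrt\varepsilon\,\omega(x)^{1+p}$. Taylor's formula and (4) with $k=2$ then give
$$-\Lambda\omega\le v_t\le\frac{2\varepsilon\omega}{h}+Ch\,\omega^{-1-2p}=(2+C)\sqrt\varepsilon\,\omega^{-p},$$
with $C$ independent of $\varepsilon$. Choose first $\varepsilon$ and then $\rho$ small. ∎

## 4. The second barrier: all time derivatives vanish at the boundary

We write $f=O(\omega^{\beta-})$ if $|f|\le C_{\varepsilon,J}\,\omega^{\beta-\varepsilon}$ on $\Omega\times J$ for every $\varepsilon>0$ and every compact interval $J\subset I$.

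**Lemma 5.** *$v_k=O(\omega^{1-})$ for every $k\ge0$.*

*Proof.* This holds for $v_0=v$. Assume it for $v_0,\dots,v_k$. Apply (F4) to $g=v_k(x,\cdot)$, and bound $\|g\|_{C^\ell}$ by (4). This gives $|v_{k+1}|\le C\omega^{1-\varepsilon-(1+k/\ell)(1+p)}$. As $\varepsilon$ and $\ell$ are arbitrary,
$$v_{k+1}=O(\omega^{-p-}). \tag{6}$$

Fix $\sigma\in(0,1)$ and put $\kappa=c_0\sigma(1-\sigma)$. The barrier is $\omega^\sigma$. By (1),
$$L\omega^\sigma=\sigma\omega^{\sigma-2}\big((1-\sigma)|\nabla\omega|^2+\omega\big)\ge\kappa\,\omega^{\sigma-2}. \tag{7}$$

Fix $J=[t_0,t_1]\subset I$. For small $h>0$, let $D_hf=\big(f(\cdot,t+h)-f(\cdot,t)\big)/h$ and $z=D_hv_k$. We claim that on $\Omega\times J$, with $C$ independent of $h$,
$$a|z|\le C\omega^{\sigma-2},\qquad |Lz|\le\frac\kappa2\,\omega^{-2}|z|+C\omega^{\sigma-2}. \tag{8}$$

The first bound follows from (6), since $az=O(\omega^{-1-})$ and $\sigma-2<-1$. For the second, differentiate $av_t=\Delta v$ in time $k$ times and apply $D_h$:
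$$Lz=-(D_ha)\,v_{k+1}(\cdot,t+h)-\sum_{j=1}^k\binom kj D_h\big(a_j\,v_{k+1-j}\big). \tag{9}$$

*Case $k=0$.* The sum is empty, and $|D_ha|\le C\omega^{p-2}|z|$ by (3). Thus
$$|Lz|\le C\,\omega^p|v_t(\cdot,t+h)|\;\omega^{-2}|z| .$$
By Lemma 4, applied on a slightly larger interval, this is at most $\frac\kappa2\omega^{-2}|z|$ in some strip $\{\omega\le\rho\}$. Outside the strip it is bounded, by (4).

*Case $k\ge1$.* The chain rule gives
$$a_j=p(p-1)v^{p-2}v_j+v^{p-1}Q_j(v_1/v,\dots,v_{j-1}/v),$$
where $Q_j$ is a polynomial. By the induction hypothesis and (6),
$$a_j=O(\omega^{p-1-})\quad(1\le j\le k),\qquad a_{k+1}=O(\omega^{-2-}).$$
By (9) and the mean value theorem,
$$|Lz(x,t)|\le C\sum_{j=1}^{k+1}\ \sup_{[t,t+h]}|a_j(x,\cdot)|\ \sup_{[t,t+h]}|v_{k+2-j}(x,\cdot)| .$$
The terms with $j\le k$ are $O(\omega^{p-1-})\,O(\omega^{-p-})$. The last term is $O(\omega^{-2-})\,O(\omega^{1-})$, because the induction hypothesis covers $v_1$. So $Lz=O(\omega^{-1-})$ uniformly in $h$. This proves (8).

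Now let
$$Z=(t-t_0)z,\qquad M=\sup_{\Omega\times J}\omega^{-\sigma}|Z|.$$
For each fixed $h$, the induction hypothesis shows that $M<\infty$. In particular, $Z$ is continuous on $\overline\Omega\times J$ and vanishes on the parabolic boundary. By (8),
$$|LZ|=|(t-t_0)Lz+az|\le\Big(\frac{\kappa M}2+C\Big)\omega^{\sigma-2}.$$
By (7) and the maximum principle, $|Z|\le(M/2+C/\kappa)\,\omega^\sigma$. Hence $M\le2C/\kappa$, independently of $h$.

Letting $h\to0$ gives $(t-t_0)|v_{k+1}|\le C\omega^\sigma$ on $\Omega\times J$. Since $\sigma$ and $J$ were arbitrary, $v_{k+1}=O(\omega^{1-})$. ∎

## 5. Proof of Proposition 2

All bounds in this section are uniform in $t\in J$. For each $k\ge0$ there is a polynomial $P_k$ such that
$$\Delta v_k=\partial_t^{k+1}v^p=\omega^p\Big(\frac v\omega\Big)^pP_k\Big(\frac{v_1}v,\dots,\frac{v_{k+1}}v\Big). \tag{10}$$
By Lemma 5, $v_k$ vanishes continuously on $\partial\Omega$, and the right-hand side is $O(\omega^{p-})$, hence bounded. By (F3), every $v_k$ is bounded in $C^{1+p}(\overline\Omega)$. By (2), every $v_k/\omega$ is then bounded in $C^p(\overline\Omega)$.

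Since $v/\omega\ge\Lambda^{-1}$ and $\omega^p\in C^p(\overline\Omega)$, the right-hand side of (10) is bounded in $C^p(\overline\Omega)$. By (F3) again, $v_k$ is bounded in $C^{2+p}(\overline\Omega)$. ∎

This completes the proof of Theorem 1.

## 6. Complements: asymptotics and the relative error

For completeness we also derive Theorem 1.3 and Corollary 1.2 of [JRX]. The spectral approach to the asymptotics is theirs.

Let $S=\Theta^p$, and let $U=t^{-1/(m-1)}S$ be the friendly giant solution. On $H=L^2(\Omega;\Theta^{1+p}dx)$ consider
$$\mathcal Af=-\frac{\Delta(\Theta f)}{p\,\Theta^p}-pb\,f,\qquad\text{with form domain }\{f:\Theta f\in H_0^1(\Omega)\}.$$
This operator is self-adjoint. It has compact resolvent, by Hardy's inequality and Rellich's theorem. Since $\mathcal A1=1$ and this eigenfunction is positive, the lowest eigenvalue is $1$ and is simple. Let $\nu>1$ be the second eigenvalue.

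If $n=1$, then $\mathcal A\Theta'=3b\,\Theta'$ (an observation of Berryman; see [JRX]). Since $\Theta'$ has exactly one zero, Sturm–Liouville theory gives $\nu=3b>3$.

**Theorem 6.** *There is $s_*\ge0$ such that, for all $\delta>0$, $k\ge0$ and $1<\beta<\nu$,*
$$\|\partial_t^kv(\cdot,t)\|_{C^{2+p}(\overline\Omega)}\le Ct^{-b-k},\qquad \|(t+s_*)^bv(\cdot,t)-\Theta\|_{C^{2+p}(\overline\Omega)}\le Ct^{-\beta}$$
*for $t\ge T^*+\delta$, with $C$ independent of $t$.*

Take $\beta=(1+\nu)/2$ and $\gamma=\min\{1,\beta-1\}$, so that $\gamma=1$ when $n=1$. Expanding $(1+s_*/t)^{-b}$ and using (2), we get
$$\Big\|t^bu^m-S^m+\frac{bs_*}{t}S^m\Big\|_{C^{2+p}(\overline\Omega)}+\Big\|\frac{u(\cdot,t)}{U(\cdot,t+s_*)}-1\Big\|_{C^{1+p}(\overline\Omega)}\le\frac{C}{t^{1+\gamma}}.$$
Together with the first estimate of Theorem 6, this is [JRX, Theorem 1.3].

*Proof.* By Theorem 1 it suffices to consider large $t$. We use the classical estimate $|t^bv/\Theta-1|\le C/t$ of [AP]. With (F1), it also gives $t^bv\le\Theta$. For large $R$, the functions $R^bv(x,Rt)$ satisfy (3) on $I=(1/2,2)$ with a fixed $\Lambda$. Proposition 2 gives the first estimate.

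*The equation for the relative error.* For a shift $s\ge0$, put
$$\tau=\log(t+s),\qquad f=\frac{(t+s)^bv}{\Theta}-1,\qquad f_k=\partial_\tau^kf.$$
Then $|f|\le Ce^{-\tau}$. Every $f_k$ is bounded in $C^{1+p}(\overline\Omega)$, by the first estimate and (2). The equation becomes
$$f_\tau+\mathcal Af=N:=\big(1-(1+f)^{p-1}\big)f_\tau+b\big((1+f)^p-1-pf\big). \tag{11}$$

Suppose that $\|f\|_H=O(e^{-\alpha\tau})$ for some $\alpha\ge1$. Inequality (F4) holds for $H$-valued functions, by testing against unit vectors. Applied on $[\tau,\tau+1]$, it gives
$$\|f_k\|_H=O(e^{-\alpha'\tau})\qquad\text{for all }k\text{ and all }\alpha'<\alpha. \tag{12}$$
Since $|N|\le Ce^{-\tau}(|f|+|f_1|)$, it follows that $\|N\|_H=O(e^{-(\alpha+1/2)\tau})$. Let a bar denote the orthogonal projection in $H$ onto the constants. Then $(e^\tau\bar f\,)'=e^\tau\bar N$, so $c=\lim_{\tau\to\infty}e^\tau\bar f$ exists. Applying Duhamel's formula to $f-\bar f$, we obtain
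$$\|f-ce^{-\tau}\|_H=O(e^{-\alpha'\tau})\qquad\text{for all }\alpha'<\min\{\alpha+\tfrac12,\nu\}. \tag{13}$$

*Choice of the shift.* Take first $s=0$ and $\alpha=1$. Then $c\le0$, because $f\le0$. Set $s_*=-c/b$. For the shift $s=s_*$ we then have $\|f\|_H=o(e^{-\tau})$, so the corresponding limit $c$ is zero. Iterating (13) and using (12), we find that every $f_k$ is $O(e^{-\beta\tau})$ in $H$, for every $\beta<\nu$.

*Improving the norm.* Differentiating (11) gives
$$\Delta(\Theta f_k)=\Theta^p\sum_{j=0}^{k+1}c_{kj}f_j,$$
with coefficients $c_{kj}$ bounded in $C^p(\overline\Omega)$. We use Hardy's inequality in the form
$$\|f_k\|_{L^q}\le C\|\nabla(\Theta f_k)\|_{L^q},\qquad 1<q\le\infty.$$
Testing the equation with $\Theta f_k$ shows that every $f_k$ is $O(e^{-\beta\tau})$ in $L^2(\Omega)$. The $W^{2,q}$ estimate for the Laplacian, with Sobolev's and Hardy's inequalities, transfers this decay from $L^q$ to $L^{\tilde q}$ whenever $0<1/q-1/\tilde q<1/n$. After finitely many steps it holds in $L^\infty$. By (F3) and (2), it then holds in $C^p(\overline\Omega)$. A last use of (F3) gives $\|\Theta f\|_{C^{2+p}(\overline\Omega)}=O(e^{-\beta\tau})$. ∎

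**Corollary 7** ([JRX, Corollary 1.2]). *For $t>T^*$ we have $u(\cdot,t)/S\in C^{1+p}(\overline\Omega)$. The exponent cannot be increased in general.*

*Proof.* By Theorem 1 and (2), $w=v/\Theta$ is positive on $\overline\Omega$ and is a smooth function of $t>T^*$ with values in $C^{1+p}(\overline\Omega)$. Since $u/S=w^p$, the first claim follows.

For sharpness, take $\Omega=(-1,1)$ and $u_0=(2+x)S$. Comparison with separable solutions gives $T^*=0$. The equation for $w$ is
$$(\Theta^2w_x)_x=\Theta^{1+p}g,\qquad g=\partial_tw^p+pb\,w .$$
Integrating from either endpoint gives
$$|w_x|=\big(c\,|g(\pm1,t)|+o(1)\big)\,d^{\,p}\qquad\text{as }x\to\pm1,$$
for a constant $c>0$.

Suppose that for every $t>0$ there is $\varepsilon>0$ with $w(\cdot,t)\in C^{1+p+\varepsilon}([-1,1])$. Then $g(\pm1,t)=0$ for all $t>0$, so $w(\pm1,t)=(t+s_\pm)^{-b}$ for constants $s_\pm$. Theorem 6 forces $s_+=s_-=s_*$. Since $\Theta$ is even,
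$$\frac{d}{dt}\int_{-1}^1x\,u\,dx=v_x(1,t)+v_x(-1,t)=(t+s_*)^{-b}\big(\Theta'(1)+\Theta'(-1)\big)=0 .$$
But this integral equals $\int_{-1}^1x^2S\,dx>0$ at $t=0$ and tends to $0$ as $t\to\infty$, a contradiction. Hence at some time $t>0$, $u(\cdot,t)/S$ belongs to no $C^{1+p+\varepsilon}([-1,1])$. ∎
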